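\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{upgreek}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{thm}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\bOmega}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Boman's theorem for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $k \geq 1$, a compatible family of smooth $k$-forms on the
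$k$-dimensional plots of any diffeological space extends uniquely to a differential
form. Nothing is assumed about how the family depends on the plot. More generally,
we classify the reparametrization-invariant integrands that lie in a given H\"older
class on each individual plot. Above exponent one they are differential forms.
For an exponent $\alpha \leq 1$ they are Lagrangians of order at most $1/\alpha$,
and this bound is sharp. As applications, we recover connections from parallel
transport along single curves, compute the de Rham complex of the spaghetti diffeology
and of every other skeletal diffeology, and answer a question of Christensen and Wu
about exterior bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A diffeology describes a space by saying which maps into it from open subsets of
Euclidean spaces are smooth. These maps are called plots. Manifolds, their subsets
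and quotients, and spaces of maps between them all fit into this framework, and all
of them acquire a de Rham complex. This paper determines how much data is needed to
specify a differential form. The answer is of interest even for $\R^2$.

In Souriau's definition, a $k$-form on a diffeological space $X$ consists of a
$k$-form on the domain of each plot, compatibly with smooth changes of parameter;
see~\cite[Chapter~6]{I}. Plots of all dimensions take part, although integration
uses only the \emph{$k$-plots}, those whose domain has dimension $k$. It is known that
a $k$-form is determined by its values on the $k$-plots~\cite[6.37]{I}. The converse
problem is to decide whether a compatible family given only on the $k$-plots comes
from a form. Write $\bOmega^k(X)$ for the space of such families.

Christensen and Wu gave a positive answer when the $k$-plots generate the
diffeology~\cite[Proposition~2.3]{CW}. They noted that the answer is negative for
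$k = 0$ and $X = \R$, and concluded that without such a bound on the dimension the
$k$-plots do not suffice to define a form~\cite[Remark~2.4]{CW}.
We show that degree zero is in fact the only exception.

\begin{thmintro}\label{th:main}
Let $X$ be any diffeological space and let $k \geq 1$. Then restriction
\[
  \Omega^k(X) \longrightarrow \bOmega^k(X)
\]
is an isomorphism of diffeological vector spaces.
\end{thmintro}

For example, a rule that attaches a smooth $1$-form to each smooth curve in $\R^n$,
and respects reparametrization, is pullback of a smooth $1$-form on $\R^n$.
The rule is not assumed to be linear in the velocity, to involve only finitely many
derivatives, or to be continuous or measurable as a function of the curve.
The model for this statement is Boman's theorem~\cite{Bo}, that a function which is
smooth along every smooth curve is smooth. There the function is given and only its
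smoothness is at issue. Here the form itself has to be found.

We obtain Theorem~\ref{th:main} from a result which identifies how much smoothness
is really needed. A \emph{$k$-integrand} assigns a function $Pf$ to each $k$-plot $f$,
and obeys the change of variables formula for orientation-preserving affine maps
(Definition~\ref{de:integrand}). Differential forms, arc length and area are examples.
We say that $P$ has a given smoothness class if each separate function $Pf$ does.

\begin{thmintro}\label{th:holder}
Let $k \geq 1$.
\begin{enumerate}
 \item Let $m \geq 1$ and $0 < \alpha < 1$. On any diffeological space, the
 $k$-integrands of class $C^{m,\alpha}$ are exactly the $k$-forms of class
 $C^{m,\alpha}$. The same holds for the class $C^\infty$.
 \item Let $0 < \alpha \leq 1$. If $P$ is a $k$-integrand of class $C^{0,\alpha}$ on a
 manifold, then $Pf(t)$ depends only on the derivatives of $f$ at $t$ of order at
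 most $1/\alpha$.
 \item For each $r \geq 1$ there is a $k$-integrand of class $C^{0,1/r}$ on $\R^{k+1}$
 which is compatible with all smooth changes of parameter, has order exactly $r$,
 and is not a differential form.
\end{enumerate}
\end{thmintro}

So there are two sharp thresholds. Above exponent $1/2$, every integrand is a
first-order Lagrangian of the kind used in Finsler geometry. Above exponent $1$,
every integrand is a differential form. Theorem~\ref{thm:classification} refines
part~(2) to a complete description of the integrands of class $C^{0,\alpha}$.

Earlier results of this type assume smooth dependence on the object being tested.
The nonlinear Peetre theorem of Slov\'ak identifies a local operator with a smooth
differential operator provided that it takes smooth families to smooth
families~\cite{Sl,NS}, and in general this proviso cannot be
dropped~\cite[Section~19]{KMS}. Epstein's theorem that homogeneous natural tensors are
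polynomial assumes differentiable dependence on jets~\cite{E}. The reconstruction of a
connection from its holonomy or parallel transport~\cite{Ba,SW,W} assumes smoothness
on families of paths, and so uses plots of dimension at least two. We use no families.
In particular, Corollary~\ref{cor:transport} recovers a connection on a given bundle
from a parallel transport that is only known to be smooth along each single curve.

Our results also bear on the exterior bundles of~\cite{CW}. There $\Omega^k(X)$ is
identified with the sections of a bundle $(T^kX)^*$, and Iglesias-Zemmour's bundle
$\Uplambda^k X$ of values of global forms is mapped injectively into it. Whether this
map is always an induction is left open~\cite[Remark~4.3]{CW}. Let $X_{(k)}$ denote $X$
with the diffeology generated by its $k$-plots. Thus $\R^2_{(1)}$ is the spaghetti
plane, whose tangent spaces have uncountable dimension~\cite[Proposition~6.1]{CW}.

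\begin{thmintro}\label{th:skeleta}
For any diffeological space $X$ and any $k \geq 1$, the de Rham complex of $X_{(k)}$ is
\[
  \Omega^0(X) \longrightarrow \Omega^1(X) \longrightarrow \cdots
  \longrightarrow \Omega^k(X) \longrightarrow 0 .
\]
For $Y = \R^{k+1}_{(k)}$, the bundle $\Uplambda^k Y$ is trivial of rank $k+1$, and the
map $\Uplambda^k Y \to (T^kY)^*$ is not an induction.
\end{thmintro}

\medskip

The paper is arranged as follows. Section~\ref{se:background} recalls what we need
about forms, exterior bundles and H\"older classes. Section~\ref{se:curves} contains
the analysis, all of which concerns curves. A uniform estimate near constant curves
shows that the order is finite, and a construction with splines, played off against
rescaling, lowers the order one step at a time. In Section~\ref{se:forms} we pass to
arbitrary $k$ and arbitrary diffeological spaces, and prove Theorem~\ref{th:main} and
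the first two parts of Theorem~\ref{th:holder}. The last two sections treat examples.
Section~\ref{se:graphs} shows that the results are sharp, and Section~\ref{se:skeleta}
proves Theorem~\ref{th:skeleta}.

\section{Background}\label{se:background}

\subsection{Diffeological spaces and forms}

Our reference for diffeology is~\cite{I}. A \textbf{diffeological space} is a set $X$
with a collection of maps $U \to X$, called \textbf{plots}, whose domains are open
subsets of Euclidean spaces. The collection contains the constant maps and is closed
under precomposition with smooth maps, and being a plot is a local property. A map is
\textbf{smooth} if it takes plots to plots. A smooth injection $i$ is an
\textbf{induction} if $p$ is a plot whenever $i \circ p$ is.

A \textbf{$k$-plot} is a plot whose domain is open in $\R^k$. The
\textbf{$k$-skeleton} $X_{(k)}$ has the same underlying set as $X$, and its plots are
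the maps that locally factor smoothly through $k$-plots of $X$; see~\cite{Sc} for more
on these diffeologies. The spaces $X$ and $X_{(k)}$ have the same $j$-plots for
$j \leq k$.

A \textbf{$k$-form} $\omega$ on $X$ consists of a smooth form
$\omega_p \in \Omega^k(U)$ for each plot $p : U \to X$, such that
$\omega_{p \circ g} = g^* \omega_p$ for every smooth $g : U' \to U$. A map
$w \mapsto \omega^w$ is a plot of $\Omega^k(X)$ if $\omega^w_p(u)$ is jointly smooth in
$(w,u)$ for each plot $p$. The diffeological vector space $\bOmega^k(X)$ is defined in
the same way, using only $k$-plots and the smooth maps between their domains.

\subsection{Exterior bundles}\label{ss:bundles}

This subsection is used only in Section~\ref{se:skeleta}. A form $\omega$
\textbf{vanishes at} $x$ if $\omega_p(u) = 0$ whenever $p(u) = x$. The quotient of
$\Omega^k(X)$ by the forms vanishing at $x$ is the fibre at $x$ of a bundle
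$\Uplambda^k X$, which carries the quotient diffeology from $X \times \Omega^k(X)$.

The bundle $T^k X$ of~\cite[Section~4.1]{CW} is the colimit, among diffeological vector
pseudo-bundles, of the bundles $\Ext^k TU \to U$ indexed by the plots $p : U \to X$.
Write $\iota_p : \Ext^k TU \to T^k X$ for the canonical maps. By the construction of
colimits~\cite[Proposition~3.3 and Theorem~3.5]{CW}, each plot of $T^k X$ is locally a
finite sum $\sum_j \iota_{p_j} \circ \sigma_j$, where the maps $\sigma_j$ are smooth
and all of the summands cover the same plot of $X$.

The fibres of $(T^kX)^*$ are the smooth duals of the fibres of $T^k X$. A map
$W \to (T^kX)^*$ is a plot if it covers a plot of $X$ and the evaluation map
$W \times_X T^k X \to \R$ is smooth. The smooth injection
$i : \Uplambda^k X \to (T^kX)^*$ sends the class of $\omega$ at $x$ to the functional
which is given by $\omega_p(u)$ on $\Ext^k T_uU$ whenever $p(u) = x$.

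\subsection{H\"older classes}\label{ss:holder}

Let $m \geq 0$ and $0 < \alpha \leq 1$. A function has \textbf{class $C^{m,\alpha}$} if
it is $C^m$ and its derivatives of order $m$ are locally $\alpha$-H\"older. On a compact
interval $I$, the norm $\|\cdot\|_{C^m(I)}$ is the largest of the sup norms of the
derivatives of order at most $m$. The norm $\|\cdot\|_{C^{m,\alpha}(I)}$ is the maximum
of this and the H\"older seminorm of the $m$th derivative. A $k$-form of class
$C^{m,\alpha}$ on a diffeological space is defined as above, with each $\omega_p$ of
that class. The plots are still smooth.

We use the following standard criterion~\cite[Chapter~VI, Section~5.3]{St}. Let
$\varphi_0 \in C_c^\infty(\R^n)$ equal $1$ near $0$, put
$\varphi(\xi) = \varphi_0(\xi) - \varphi_0(2\xi)$, and write $\varphi(2^{-j}D)$ for the
Fourier multiplier with symbol $\varphi(2^{-j}\xi)$. If $0 < \alpha < 1$ and $b$ is a
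bounded continuous function on $\R^n$ with
\begin{equation}\label{eq:LP}
  \| \varphi(2^{-j}D)\, b \|_\infty = O(2^{-j(m+\alpha)}) \quad \text{as } j \to \infty,
\end{equation}
then $b$ has class $C^{m,\alpha}$.

\section{Integrands on curves}\label{se:curves}

In Section~\ref{ss:integrands} we define integrands in all dimensions. The rest of this
section treats $1$-integrands on $\R^n$.

\subsection{Integrands}\label{ss:integrands}

\begin{de}\label{de:integrand}
Let $k \geq 1$. A \textbf{$k$-integrand} $P$ on a diffeological space $X$ assigns to each
$k$-plot $f : U \to X$ a function $Pf : U \to \R$, in such a way that
\begin{equation}\label{eq:change}
  P(f \circ A) = \det(A) \cdot (Pf) \circ A
\end{equation}
whenever $A : U' \to U$ is the restriction of an affine map of $\R^k$ with positive
determinant. We say that $P$ has \textbf{class} $C^{m,\alpha}$ (or $C^\infty$) if every
$Pf$ has that class.
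\end{de}

An element $\omega$ of $\bOmega^k(X)$ gives an integrand of class $C^\infty$ by the
formula $\omega_f = Pf \, dt_1 \wedge \cdots \wedge dt_k$. Integrands pull back along
smooth maps. Taking $A$ to be an inclusion shows that $Pf(t)$ depends only on the germ
of $f$ at $t$, so for $X = \R^n$ we may assume that $f$ is defined on all of $\R^k$.

Let $\cP_r$ be the space of polynomial maps $\R^k \to \R^n$ of degree at most $r$, and let
$j^r_t f \in \cP_r$ be the Taylor polynomial of $f(t + \cdot)$ at $0$. An integrand $P$
on $\R^n$ has \textbf{order at most $r$} over an open set $B \subseteq \R^n$ if $Pf(t)$
depends only on $j^r_t f$ whenever $f(t) \in B$. In that case
\[
  Pf(t) = L(j^r_t f), \qquad \text{where } L(q) := Pq(0).
\]

\subsection{A uniform estimate}

From now until the end of the section, $P$ is a $1$-integrand on $\R^n$. Fix a smooth
function $\psi$ on $\R$ which is supported in $(-2,2)$ and equals $1$ near $[-1,1]$.
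The first lemma turns information about separate curves into a uniform bound. It uses
Boman's device of stringing a sequence of small curves into one smooth curve; see~\cite{Bo}
and~\cite[12.2]{KM}.

\begin{lem}\label{lem:uniform}
Suppose that $P$ has class $C^{m,\alpha}$, with $m \geq 0$ and $0 < \alpha \leq 1$. For
each $x \in \R^n$ there are $R \in \N$ and $\delta > 0$ such that
$\|P\gamma\|_{C^{m,\alpha}[-1,1]} \leq 1$ for every curve $\gamma$ in
\[
  \cN_x := \{ \gamma \in C^\infty(\R,\R^n) \mid \|\gamma - x\|_{C^R[-2,2]} < \delta \}.
\]
\end{lem}

\begin{proof}
If not, then for each $j \geq 1$ there is a curve $\gamma_j$ with
$\|\gamma_j - x\|_{C^j[-2,2]} < 2^{-j^2}$ and $\|P\gamma_j\|_{C^{m,\alpha}[-1,1]} > 1$.
Put $t_j = 2^{-j}$ and $\lambda_j = 2^{j+3}$, and define
\[
  \Gamma(t) = x + \sum_{j \geq 1} \big(\psi \cdot (\gamma_j - x)\big)\big(\lambda_j (t - t_j)\big).
\]
The summands are supported in the disjoint intervals
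$[\frac34 t_j, \frac54 t_j] \subseteq [0,1]$. For $j \geq l$, the $j$th summand has
$C^l$ norm at most $C_l \lambda_j^l 2^{-j^2}$. So the series converges in every $C^l$,
and $\Gamma$ is smooth.

For $\tau$ near $[-1,1]$ we have $\gamma_j(\tau) = \Gamma(t_j + \tau/\lambda_j)$, and hence
$P\gamma_j(\tau) = \lambda_j^{-1} P\Gamma(t_j + \tau/\lambda_j)$. Therefore
\[
  \|P\gamma_j\|_{C^{m,\alpha}[-1,1]} \leq \lambda_j^{-1} \|P\Gamma\|_{C^{m,\alpha}[0,1]} .
\]
The right side tends to $0$, which is a contradiction.
\end{proof}

\subsection{The order of an integrand}

In this subsection $P$ has class $C^{0,\alpha}$, with $0 < \alpha \leq 1$. We begin with
a cut-off argument of the kind used in Peetre-type theorems~\cite{Sl,NS}.

\begin{lem}\label{lem:finite}
With $x$, $R$ and $\delta$ as in Lemma~\ref{lem:uniform}, $P$ has order at most $R$ over
the open ball of radius $\delta$ about $x$.
\end{lem}

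\begin{proof}
Let $\gamma_0$ and $\gamma_1$ have the same $R$-jet at $0$, with $\gamma_0(0)$ in the
ball. Replacing $t$ by $\lambda t$ multiplies both $P\gamma_0(0)$ and $P\gamma_1(0)$ by
$\lambda$, so we may assume that $\gamma_0 \in \cN_x$. Put
\[
  \gamma^\eps(t) = \gamma_0(t) + \psi(t/\eps)\,(\gamma_1(t) - \gamma_0(t)).
\]
The last term has $C^R$ norm $O(\eps)$, so $\gamma^\eps \in \cN_x$ for small $\eps$.
This curve agrees with $\gamma_1$ near $0$ and with $\gamma_0$ near $2\eps$. Thus
\[
  |P\gamma_1(0) - P\gamma_0(0)|
  \leq |P\gamma^\eps(0) - P\gamma^\eps(2\eps)| + |P\gamma_0(2\eps) - P\gamma_0(0)|
  \leq 2 (2\eps)^\alpha .
\]
Now let $\eps \to 0$.
\end{proof}

We have no control over $R$. The next estimate does not involve $R$, because it needs
only polynomial test curves. Once the order is known to be at most $r$, these can be
joined at points where merely their $r$-jets agree.

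\begin{lem}\label{lem:spline}
Suppose that $P$ has order at most $r \geq 1$ over $B$, and let $q_0 \in \cP_r$ satisfy
$q_0(0) \in B$. Then there is a constant $C$ such that, for all $q, q' \in \cP_r$ near
$q_0$ and all $a \in \R$ near $0$,
\begin{align}
  |L(q') - L(q)| &\leq C \sum_{j=0}^r \big|(q' - q)^{(j)}(0)\big|^{\alpha/(r+1-j)},
  \label{eq:vertical} \\
  |L(q(a + \cdot)) - L(q)| &\leq C |a|^\alpha . \label{eq:horizontal}
\end{align}
\end{lem}

\begin{proof}
The substitution $t \mapsto \lambda t$ multiplies $L$ by $\lambda$, and for small
$\lambda$ it carries $q_0$ as close as we wish to the constant $y = q_0(0)$. So it is
enough to prove the estimates near $q_0 = y$.

Take $\cN_y$ from Lemma~\ref{lem:uniform}. Since polynomials of degree at most $r+1$
form a finite-dimensional space, there is $\kappa > 0$ with the following property.
If $g$ is such a polynomial, and at some $t_0 \in [-1,1]$ we have
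$|(g-y)^{(l)}(t_0)| \leq 2\kappa$ for all $l \leq r+1$, then $g \in \cN_y$ and
$g([-1,1]) \subseteq B$. We consider only $q$ with $\|q - y\|_{C^r[-1,1]} < \kappa$.
For these, \eqref{eq:horizontal} is immediate from Lemma~\ref{lem:uniform}.

The polynomials $(t+i)^{r+1}$, for $0 \leq i \leq r+1$, are a basis of the real
polynomials of degree at most $r+1$. For $j \leq r$, write
$t^j/j! = \sum_i c_{ij} (t+i)^{r+1}$ and define
\[
  b_j(t) = \sum_{i=0}^{r+1} c_{ij} \max(t+i,\, 0)^{r+1}.
\]
Then $b_j$ is $C^r$, vanishes for $t \leq -(r+1)$, equals $t^j/j!$ for $t \geq 0$, and
is a polynomial between consecutive integers. Let $M$ be a bound on $[-(r+1),0]$ for the
one-sided derivatives of all the $b_j$ of order at most $r+1$.

Given $q' \neq q$, put $\eta_j = (q'-q)^{(j)}(0)$ and
\[
  h = \max_{0 \leq j \leq r} \big( (r+1) M |\eta_j| / \kappa \big)^{1/(r+1-j)} .
\]
If $q$ and $q'$ are close enough to $y$, then $(r+1)h \leq 1$. Consider the $C^r$ curve
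\[
  \gamma(t) = q(t) + \sum_{j=0}^r \eta_j\, h^j\, b_j(t/h).
\]
It equals $q$ for $t \leq -(r+1)h$ and $q'$ for $t \geq 0$. In between, for
$l \leq r+1$, the $l$th derivative of the sum is bounded by
$M \sum_j |\eta_j| h^{j-l} \leq \kappa h^{r+1-l} \leq \kappa$. So on each of the $r+1$
intervals $[-ih, -(i-1)h]$, the curve $\gamma$ agrees with a polynomial $g \in \cN_y$
that takes values in $B$. On that closed interval $L(j^r_t \gamma) = Pg(t)$, and this
function changes by at most $h^\alpha$ between the endpoints. Adding up gives
\[
  |L(q') - Pq(-(r+1)h)| \leq (r+1) h^\alpha .
\]
Since $q \in \cN_y$, we also have $|Pq(-(r+1)h) - L(q)| \leq ((r+1)h)^\alpha$.
Together these prove~\eqref{eq:vertical}.
\end{proof}

\begin{prop}\label{prop:order}
A $1$-integrand of class $C^{0,\alpha}$ on $\R^n$ has order at most
$\lfloor 1/\alpha \rfloor$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite}, each point lies in an open set $B$ over which $P$ has some
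finite order. So it suffices to show that if the order over $B$ is at most $r$, and
$r\alpha > 1$, then it is at most $r-1$.

Let $q, q' \in \cP_r$ agree to order $r-1$ at $0$, with $q(0) \in B$. As $\lambda \to 0$,
the curves $q(\lambda t)$ and $q'(\lambda t)$ tend to the constant $q(0)$. Their
difference is a fixed multiple of $\lambda^r t^r$. Applying~\eqref{eq:vertical} to them
gives
\[
  \lambda\, |L(q') - L(q)| = O(\lambda^{r\alpha}).
\]
Hence $L(q') = L(q)$.
\end{proof}

\subsection{Linearity}

\begin{prop}\label{prop:curves}
Let $P$ be a $1$-integrand of class $C^{m,\alpha}$ on $\R^n$, with $m \geq 1$ and
$0 < \alpha < 1$. Then $P\gamma = a(\gamma) \cdot \gamma'$ for a map
$a : \R^n \to \R^n$ of class $C^{m,\alpha}$.
\end{prop}

\begin{proof}
Since $P$ also has class $C^{0,1}$, Proposition~\ref{prop:order} gives
$P\gamma = F(\gamma,\gamma')$. The function $F$ is continuous by
Lemma~\ref{lem:spline}, and $F(x,\lambda v) = \lambda F(x,v)$ for $\lambda > 0$.

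We first show that $F(x,\cdot)$ is linear. Take $\cN_x$ from Lemma~\ref{lem:uniform} for
the class $C^{1,\alpha}$. For small $v$ and $w$, the curves
$\gamma_\eps(t) = x + \eps t v + \frac12 t^2 w$ lie in $\cN_x$ for all
$0 < \eps \leq 1$. Therefore
\[
  P\gamma_\eps(\eps) + P\gamma_\eps(-\eps) - 2 P\gamma_\eps(0) = O(\eps^{1+\alpha}).
\]
We have $\gamma_\eps(\pm\eps) \to x$ and $\gamma_\eps'(\pm\eps) = \eps(v \pm w)$.
Dividing by $\eps$ and letting $\eps \to 0$ gives
\[
  F(x,v+w) + F(x,v-w) = F(x,2v).
\]
By homogeneity this holds for all $v$ and $w$. So $F(x,\cdot)$ is additive, and
$F(x,v) = a(x) \cdot v$ with $a$ continuous.

It remains to show that $b = \chi a$ has class $C^{m,\alpha}$ for each
$\chi \in C_c^\infty(\R^n)$. Fix $v \neq 0$. Apply Lemma~\ref{lem:uniform} to the lines
$t \mapsto y + t\lambda v$, with $\lambda$ small and $y$ near a given point. Since
$\supp \chi$ is compact, we find that the functions $t \mapsto b(y + tv) \cdot v$ are
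bounded in $C^{m,\alpha}(\R)$, uniformly in $y \in \R^n$. Let $\theta$ be a Schwartz
function on $\R$ with $\hat\theta \in C_c^\infty(\R \setminus \{0\})$. All moments of
$\theta$ vanish, so Taylor's theorem gives
\begin{equation}\label{eq:directional}
  \hat\theta(2^{-j} v \cdot D)(b \cdot v)(y)
  = \int_\R \theta(t)\, b(y - 2^{-j} t v) \cdot v \, dt = O(2^{-j(m+\alpha)}),
\end{equation}
uniformly in $y$.

For each $\xi \neq 0$ there is a basis of $\R^n$ with no vector orthogonal to $\xi$.
Using a partition of unity, write the function $\varphi$ of Section~\ref{ss:holder} as a
finite sum of functions $\varphi_\nu \in C_c^\infty(\R^n)$, each equipped with a basis of
$\R^n$ such that $v \cdot \xi \neq 0$ for all $v$ in the basis and all
$\xi \in \supp \varphi_\nu$. For such a $v$, choose $\theta$ as above with
$\hat\theta(v \cdot \xi) = 1$ on $\supp\varphi_\nu$. Then
\[
  \varphi_\nu(2^{-j}D)(b \cdot v)
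  = \varphi_\nu(2^{-j}D)\, \hat\theta(2^{-j} v \cdot D)(b \cdot v).
\]
The operators $\varphi_\nu(2^{-j}D)$ are bounded on $L^\infty$ uniformly in $j$, so this
is $O(2^{-j(m+\alpha)})$ by~\eqref{eq:directional}. As $v$ runs through a basis, we obtain
the same bound for $\varphi_\nu(2^{-j}D)\,b$. Summing over $\nu$ gives~\eqref{eq:LP}.
\end{proof}

\section{Integrands and \texorpdfstring{$k$}{k}-forms}\label{se:forms}

We now allow any $k \geq 1$. The idea is to view a $k$-plot as a curve of $(k-1)$-plots.
Write points of $\R^k$ as $(t_1,t')$ with $t' \in \R^{k-1}$. Given a $k$-integrand $P$ on
$\R^n$ and a smooth map $\Phi : \R^N \times \R^{k-1} \to \R^n$, define
\[
  P^\Phi\gamma(t) := P\big(\Phi \circ (\gamma \times 1)\big)(t,0)
\]
for curves $\gamma$ in $\R^N$. Applying~\eqref{eq:change} to maps of the form
$A \times 1$ shows that $P^\Phi$ is a $1$-integrand on $\R^N$. It has the same class
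as $P$.

\subsection{H\"older integrands}

The following result contains Theorem~\ref{th:holder}(2), since that statement can be
checked in charts diffeomorphic to $\R^n$.

\begin{thm}\label{thm:classification}
Let $0 < \alpha \leq 1$ and $r = \lfloor 1/\alpha \rfloor$. The $k$-integrands of class
$C^{0,\alpha}$ on $\R^n$ are exactly the rules $Pf(t) = L(j^r_t f)$, where
$L : \cP_r \to \R$ satisfies the following conditions.
\begin{enumerate}
 \item $L(q \circ A) = \det(A) L(q)$ for each linear map $A$ of $\R^k$ with
 $\det(A) > 0$.
 \item For each $q_0 \in \cP_r$ there is $C$ such that, for all $q, q'$ near $q_0$ and
 all $a \in \R^k$ near $0$,
 \begin{align*}
   |L(q') - L(q)| &\leq C \sum_{|\beta| \leq r}
     \big|\partial^\beta (q' - q)(0)\big|^{\alpha/(r+1-|\beta|)}, \\
   |L(q(a + \cdot)) - L(q)| &\leq C|a|^\alpha .
 \end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $L$ satisfies (1) and (2). Then (1) gives~\eqref{eq:change}. For a
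smooth map $f$, put $q = j^r_t f$ and $q' = j^r_{t+a} f$. By Taylor's theorem,
$\partial^\beta(q' - q(a + \cdot))(0) = O(|a|^{r+1-|\beta|})$, locally uniformly in $t$.
Comparing $L(q')$ and $L(q)$ with $L(q(a + \cdot))$, we see from (2) that $Pf$ has class
$C^{0,\alpha}$.

Conversely, let $P$ have class $C^{0,\alpha}$. Given smooth maps $f, g : \R^k \to \R^n$,
take $N = 2$ and
\[
  \Phi(y_1,y_2;t') = f(y_1,t') + y_2\, g(y_1,t').
\]
The curves $(t,0)$ and $(t,t^{r+1})$ have the same $r$-jet at $0$. So
Proposition~\ref{prop:order}, applied to $P^\Phi$, gives
$P(f + t_1^{r+1} g)(0) = Pf(0)$. By~\eqref{eq:change}, the same holds with $t_1$ replaced
by any linear form $\ell$. The powers $\ell^{r+1}$ span the homogeneous polynomials of
degree $r+1$. Hence, by Taylor's theorem, every smooth map with zero $r$-jet at $0$ is a
finite sum of maps $\ell^{r+1} g$. Adding these to $f$ one at a time shows that $P$ has
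order at most $r$. Condition (1) follows from~\eqref{eq:change}.

For (2), take $\R^N = \R \times \R^n \times \cP_r$ and
$\Phi(y,z,q;t') = q(y,t') + z$. If $p : \R \to \R^n$ is a polynomial of degree at most
$r$, then so is the curve $\gamma(t) = (t,p(t),q)$, and
\[
  P^\Phi \gamma(t) = P(q + p(t_1))(t,0).
\]
So Lemma~\ref{lem:spline} for $P^\Phi$ gives the first inequality when $q' - q$ is a
function of $t_1$ alone, and the second when $a$ lies on the $t_1$-axis. By (1), the first
then holds when $q' - q$ is a function of any fixed linear form, and the second holds when
$a$ lies on any fixed line through $0$.

The general case of the second inequality follows by moving along one coordinate axis at a
time. For the first, fix a finite set of non-zero linear forms $\ell$ whose $j$th powers
span the homogeneous polynomials of degree $j$, for every $j \leq r$. We can write
$q' - q = \sum_\ell p_\ell \circ \ell$, where $p_\ell^{(j)}(0)$ depends linearly on the
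derivatives of $q' - q$ at $0$ of order exactly $j$. Now add the terms to $q$ one at a
time.
\end{proof}

\subsection{Differential forms}

We can now prove Theorem~\ref{th:holder}(1). Every form gives an integrand of the same
class, so only the converse is needed.

\begin{thm}\label{thm:forms}
Let $P$ be a $k$-integrand on a diffeological space $X$, of class $C^\infty$, or of class
$C^{m,\alpha}$ with $m \geq 1$ and $0 < \alpha < 1$. Then there is a unique $k$-form
$\omega$ on $X$ of the same class such that
$\omega_f = Pf \, dt_1 \wedge \cdots \wedge dt_k$ for every $k$-plot $f$.
\end{thm}

\begin{proof}
A $k$-form on an open subset of a Euclidean space is determined by its pullbacks along
affine $k$-plots. This proves uniqueness, and it reduces the $C^\infty$ case to the other
one.

Suppose first that $X = \R^n$. Since $P$ has class $C^{0,1}$,
Theorem~\ref{thm:classification} gives $Pf = F(f; \partial_1 f, \ldots, \partial_k f)$
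for some function $F$. Fix vectors $v_2, \ldots, v_k$ and put
$\Phi(y;t') = y + \sum_{j \geq 2} t_j v_j$. Then
$P^\Phi \gamma = F(\gamma; \gamma', v_2, \ldots, v_k)$. By Proposition~\ref{prop:curves},
$F(x;v_1,\ldots,v_k)$ is linear in $v_1$ and has class $C^{m,\alpha}$ in $x$. Rotating
the $(t_1,t_j)$-plane through a right angle gives
\[
  F(x; v_1, \ldots, v_j, \ldots) = F(x; v_j, \ldots, -v_1, \ldots).
\]
So $F$ is linear in each $v_j$, and the same identity shows that it is alternating.
Thus $F$ is the required form.

Next let $X$ be an open subset of a Euclidean space. The case just treated gives a form on
each open ball in $X$, and these agree on overlaps by uniqueness. They combine to give the
required form, because $Pf(t)$ depends only on the germ of $f$ at $t$.

Finally, let $X$ be arbitrary. For each plot $p : U \to X$, the rule
$f \mapsto P(p \circ f)$ is a $k$-integrand on $U$. So it comes from a form $\omega_p$
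on $U$. If $g : U' \to U$ is smooth, then $g^*\omega_p$ and $\omega_{p \circ g}$ have the
same pullback along every $k$-plot of $U'$, so they are equal. Hence the $\omega_p$
constitute a form on $X$. When $p$ is a $k$-plot, taking $f = 1_U$ shows that
$\omega_p = Pp \, dt_1 \wedge \cdots \wedge dt_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Restriction is smooth and linear, and it is bijective by Theorem~\ref{thm:forms}. We must
show that its inverse is smooth. Consider a plot $W \to \bOmega^k(X)$, and write $P^w$ and
$\omega^w$ for the integrand and the form corresponding to $w \in W$. Let $p : U \to X$
be a plot. For each $k$-plot $(c,f)$ of $W \times U$, put
\[
  Q(c,f)(t) = P^{c(t)}(p \circ f)(t).
\]
This function is smooth, because $P^w(p \circ f)(t)$ is jointly smooth in $(w,t)$. Also
$Q$ satisfies~\eqref{eq:change}, because each $P^w$ does. By Theorem~\ref{thm:forms}, $Q$
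comes from a smooth form on $W \times U$. By uniqueness, the restriction of this form to
$\{w\} \times U$ is $\omega^w_p$. Therefore $\omega^w_p(u)$ is jointly smooth in $(w,u)$.
\end{proof}

\subsection{Parallel transport}

The next result contains no hypothesis comparing the transport along nearby curves.

\begin{cor}\label{cor:transport}
Let $E$ be a smooth vector bundle of finite rank over a manifold $M$. Suppose that for each
smooth curve $\gamma : I \to M$ on an open interval, and all $t, u \in I$, we are given a
linear isomorphism $\tau_\gamma(t,u) : E_{\gamma(u)} \to E_{\gamma(t)}$, and that:
\begin{enumerate}
 \item $\tau_\gamma(t,u)\,\tau_\gamma(u,w) = \tau_\gamma(t,w)$;
 \item $\tau_{\gamma \circ A}(t,u) = \tau_\gamma(A(t),A(u))$ for each strictly increasing
 affine map $A : I' \to I$;
 \item $t \mapsto \tau_\gamma(t,u)\,e$ is smooth for each $\gamma$, $u$ and
 $e \in E_{\gamma(u)}$.
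\end{enumerate}
Then $\tau$ is the parallel transport of a unique smooth connection on $E$.
\end{cor}

\begin{proof}
Trivialize $E$ over an open set $V$. For a curve $\gamma$ in $V$, the matrix
$g(t) = \tau_\gamma(t,u)$ is smooth in $t$, and $g(u) = 1$. By (1), the matrix
$P\gamma := -g' g^{-1}$ is independent of $u$. By (2), its entries are $1$-integrands of
class $C^\infty$ on $V$. Theorem~\ref{thm:forms} gives a smooth matrix-valued $1$-form
$\Theta$ on $V$ with $g' + \Theta(\gamma') g = 0$ for every $\gamma$. So over $V$, $\tau$
is the parallel transport of $d + \Theta$. A connection is determined by its parallel
transport, so these local connections agree on overlaps. The claim for general curves
follows by subdividing and using (1) and (2).
\end{proof}

\section{Graphs in \texorpdfstring{$\R^{k+1}$}{R(k+1)}}\label{se:graphs}

In this section we prove Theorem~\ref{th:holder}(3), and then give three further examples
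which mark the limits of our results.

Fix $k, r \geq 1$. Write a $k$-plot of $\R^{k+1} = \R^k \times \R$ as $f = (h,y)$. Near a
point $t$ at which $Dh$ is invertible, we have $y = u \circ h$ for a unique germ $u$ of a
smooth function, whose graph is the image of $f$. Put
\[
  z(t) = \big( Du, D^2u, \ldots, D^r u \big)(h(t)).
\]
Choose a non-zero, compactly supported smooth function $\phi$ on the finite-dimensional
vector space in which $z$ takes values. Define
\[
  Pf = \begin{cases}
    \phi(z) \det Dh, & \text{where } \det Dh \neq 0, \\
    0, & \text{elsewhere.}
  \end{cases}
\]

\begin{prop}\label{prop:sharp}
We have $P(f \circ g) = \det(Dg) \cdot (Pf) \circ g$ for every smooth map $g$ between open
subsets of $\R^k$. The integrand $P$ has class $C^{0,1/r}$ and order exactly $r$, and it is
not a differential form.
\end{prop}

\begin{proof}
Where $D(h \circ g)$ is invertible, $f$ and $f \circ g$ determine the same function $u$,
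which gives the formula. Elsewhere both sides vanish. Clearly $P$ has order at most $r$.
For $f(t) = (t,u(t))$ we have $Pf = \phi(Du,\ldots,D^ru)$. Since $\phi$ is non-zero and has
compact support, this depends on $D^r u$, and it is not an affine function of $Du$. So the
order is exactly $r$, and $P$ is not a form.

To check the class, fix $f$ and a closed ball in its domain. The constants below depend on
these. Let $\sigma(t)$ be the smallest singular value of $Dh(t)$. This is a bounded function
with some Lipschitz constant $K > 0$, and
\begin{equation}\label{eq:size}
  |Pf| \leq C |\det Dh| \leq C\sigma .
\end{equation}
Consider a point at which $\sigma > 0$ and $z \in \supp \phi$. By the chain rule,
$D^{r+1} y$ equals $D^{r+1}u\,(Dh, \ldots, Dh)$ plus a polynomial in $z$ and the derivatives
of $h$. So $D^{r+1}u\,(Dh, \ldots, Dh)$ is bounded. Inserting $(Dh)^{-1}$, which has norm
$1/\sigma$, in $r$ of the arguments shows that
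$|D^{r+1}u\,(\cdot, \ldots, \cdot, Dh)| \leq C\sigma^{-r}$. Hence $|Dz| \leq C\sigma^{-r}$
at such a point. It follows that
\begin{equation}\label{eq:slope}
  |D(Pf)| \leq C \sigma^{1-r} \quad \text{wherever } \sigma > 0 .
\end{equation}

Now let $t$ and $\tilde t$ be points of the ball at distance $d \leq 1$. If
$\sigma(t) \leq 2Kd^{1/r}$, then $\sigma(\tilde t) \leq 3Kd^{1/r}$, and~\eqref{eq:size}
gives $|Pf(t) - Pf(\tilde t)| \leq Cd^{1/r}$. Otherwise $\sigma \geq Kd^{1/r}$ along the
segment joining the two points, and~\eqref{eq:slope} gives the same bound.
\end{proof}

\begin{ex}
For $k = 1$, the class $C^1$ does not suffice in Theorem~\ref{thm:forms}. Define $F$ on
$\R^2$ by $F(v) = v_1^3/|v|^2$ and $F(0) = 0$, and put $P\gamma = F(\gamma')$. This is an
integrand, and it is not a form. Write $v = \gamma'$. The function $F(v)$ is smooth where
$v \neq 0$. Near a simple zero $t_0$ we have $v = (t-t_0)w$ with $w$ smooth and non-zero,
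so $F(v) = (t-t_0)F(w)$ is smooth. At a point where $v = v' = 0$, it has derivative $0$.
Since $|F(v)'| \leq C|v'|$ everywhere, the derivative is continuous at such points too.
\end{ex}

\begin{ex}
Smooth test curves cannot be replaced by real analytic ones. For a non-constant analytic
curve $\gamma$ in $\mathbb{C}$, the form $\operatorname{Im}(\gamma''/\gamma')\,dt$ extends
analytically across the zeros of $\gamma'$. Assign $0$ to constant curves. The resulting
family is compatible with all analytic changes of parameter, but it has order two.
\end{ex}

\begin{ex}
Theorem~\ref{th:main} does not extend to all covariant tensors. The rule
$(x,y) \mapsto (x'y'' - x''y')\,dt^3$ is a compatible family of smooth symmetric $3$-tensors
on the curves in $\R^2$. It has order two, so it is not the pullback of a tensor.
\end{ex}

\section{\texorpdfstring{$\R^n$}{Rn} with a skeletal diffeology}\label{se:skeleta}

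In this section we prove Theorem~\ref{th:skeleta}. Throughout, $k \geq 1$. The first result
applies to every diffeological space.

\begin{prop}\label{prop:skeleton}
The restriction map $\Omega^j(X) \to \Omega^j(X_{(k)})$ is an isomorphism of diffeological
vector spaces for $0 \leq j \leq k$, and $\Omega^j(X_{(k)}) = 0$ for $j > k$.
\end{prop}

\begin{proof}
For $1 \leq j \leq k$, the two spaces have the same $j$-plots, so Theorem~\ref{th:main}
identifies both sides with $\bOmega^j(X)$. For $j = 0$ we use Boman's theorem that a function
on an open subset of a Euclidean space is smooth if it is smooth along each smooth
curve~\cite{Bo}. A plot $W \to \Omega^0(X_{(k)})$ and a plot $U \to X$ give a function on
$W \times U$ with this property, which is therefore smooth. This proves both surjectivity and
smoothness of the inverse. For $j > k$, every plot of $X_{(k)}$ locally factors through a
domain on which all $j$-forms vanish.
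\end{proof}

In particular, $X$ and $X_{(k)}$ have the same de Rham cohomology in degrees less than $k$,
while
\[
  H^k_{\mathrm{dR}}(X_{(k)}) = \Omega^k(X) / d\,\Omega^{k-1}(X).
\]
For example, the spaghetti plane has only the ordinary $1$-forms, and $d$ identifies its first
de Rham cohomology with $\Omega^2(\R^2)$.

\begin{prop}\label{prop:lambda}
For $Y = \R^n_{(k)}$, evaluation gives an isomorphism of bundles
$\Uplambda^k Y \cong Y \times \Ext^k (\R^n)^*$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:skeleton}, $\Omega^k(Y) = \Omega^k(\R^n)$ as diffeological vector
spaces. So the map $(x,\omega) \mapsto (x,\omega(x))$ from $Y \times \Omega^k(Y)$ to
$Y \times \Ext^k(\R^n)^*$ is smooth. Affine $k$-plots are plots of $Y$, so $\omega$ vanishes at
$x$ in the sense of Section~\ref{ss:bundles} exactly when $\omega(x) = 0$. Thus we obtain a
smooth, fibrewise linear bijection from $\Uplambda^k Y$. The forms with constant coefficients
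provide a smooth inverse.
\end{proof}

\begin{rem}
Every linear functional on a tangent space of the spaghetti plane is smooth, and some of them
do not extend to $1$-forms~\cite[Proposition~6.2 and Example~6.4]{CW}.
Proposition~\ref{prop:lambda} shows that those which do extend form a subspace of dimension two.
\end{rem}

We finish by answering the question in~\cite[Remark~4.3]{CW}, in every positive degree.

\begin{prop}\label{prop:induction}
For $Y = \R^{k+1}_{(k)}$, the map $i : \Uplambda^k Y \to (T^kY)^*$ is not an induction.
\end{prop}

\begin{proof}
Use coordinates $(x,y)$ on $\R \times \R^k$, and let
$\eta = dy_1 \wedge \cdots \wedge dy_k$. Choose any function $\chi : \R \to \R$ that is not
smooth. Define $\xi : \R \to \Uplambda^k Y$ by letting $\xi(w)$ be the class of $\chi(w)\eta$ at
the point $(w,0)$. By Proposition~\ref{prop:lambda}, $\xi$ is not a plot. We show that
$i \circ \xi$ is a plot.

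It covers the plot $w \mapsto (w,0)$ of $Y$. Let $(w,\tau) : V \to \R \times_Y T^k Y$ be a plot.
We must show that $i(\xi(w))(\tau)$ is a smooth function on $V$. This is a local question, and
the plots of $Y$ locally factor through $k$-plots. So by Section~\ref{ss:bundles} we may assume
that $V$ is connected and that $\tau$ is a finite sum of maps
\[
  v \longmapsto \rho(v)\, \iota_p\big( \partial_1 \wedge \cdots \wedge \partial_k |_{t(v)} \big).
\]
Here $p : U \to Y$ is a $k$-plot, the maps $\rho : V \to \R$ and $t : V \to U$ are smooth, and
$p(t(v)) = (w(v),0)$. Writing $J = \det D(y \circ p)$, such a term contributes
\[
  \chi(w(v))\, \rho(v)\, J(t(v)).
\]
If $J \circ t$ is identically zero, this is smooth. Otherwise $J(t(v_0)) \neq 0$ for some $v_0$,
so $t(v_0)$ is an isolated zero of $y \circ p$. Since $t(V)$ is a connected set of zeros of
$y \circ p$, the map $t$ is constant. Then $w$ is constant, and again the contribution is smooth.
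\end{proof}

\end{document}
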